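\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Non-neutral electron flows: a short proof]{A short proof of global existence for non-neutral electron Euler--Poisson flows in $3D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31; 35Q35}

\begin{abstract}
We give a short proof of the theorem of Germain, Masmoudi and Pausader that small irrotational perturbations of a uniform electron gas in $\R^3$ are global and scatter, whether or not they are neutral. It uses one decay norm and one bilinear estimate, which follows from Plancherel's theorem.
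\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{Presentation of the equation}

The electron Euler--Poisson system models a gas of electrons moving through a uniform background of motionless ions. With normalized constants and pressure $\frac12\rho^2$, the density $\rho$ and the velocity $u$ obey
\begin{equation}\label{EP}
\left\{
\begin{array}{l}
\partial_t\rho+\dv(\rho u)=0,\\
\partial_tu+u\cdot\nabla u+\nabla\rho=\nabla\Phi,\\
\Delta\Phi=\rho-1
\end{array}
\right.
\qquad\text{on }\R^3.
\end{equation}
We study irrotational solutions close to the rest state $(\rho,u)=(1,0)$. At the linear level they solve a Klein--Gordon equation, and therefore disperse.

When the charge $\int(\rho-1)\,dx$ is not zero, the electric field has a Coulomb tail of size $|x|^{-2}$. This tail lies in $L^p$ only for $p>3/2$, whereas the dispersive estimate gives a rate that is integrable in time only for data in $L^p$ with $p<6/5$. The gradient of the field does not have this defect.

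\subsection{Main result}

\begin{thm}\label{MainThm}
There is $\delta_0>0$ with the following property. Suppose that $(\rho_0-1,u_0)\in H^\infty$, that $\curl u_0=0$, and that
\begin{equation}\label{Data}
\delta:=\|(\rho_0-1,u_0)\|_{H^{10}}+\|(\rho_0-1,u_0)\|_{W^{4,8/7}}\le\delta_0.
\end{equation}
Then \eqref{EP} has a global smooth solution with these data, unique in the class $(\rho-1,u,\nabla\Phi)\in C([0,\infty);H^3)$. It satisfies
\begin{equation}\label{Decay}
\|(\rho(t)-1,u(t))\|_{L^\infty}\lesssim\delta\jp{t}^{-27/34},
\end{equation}
and it scatters in every $H^k$, as stated in Corollary~\ref{Scat}.
\end{thm}

Global existence in the neutral case is due to Guo \cite{Guo}. Germain, Masmoudi and Pausader \cite{GMP} removed the neutrality assumption for $C_c^\infty$ perturbations that are small in $H^{10}\cap W^{5,1}$. Since $H^{10}\cap W^{5,1}\subset W^{4,8/7}$ by H\"older's inequality, Theorem~\ref{MainThm} contains their theorem.

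Their proof splits the solution into a free wave carrying the charge and a remainder measured in Besov spaces. The interactions are then estimated one frequency configuration at a time, by means of angular bounds on the phase. Two later works on quasilinear Klein--Gordon equations point out applications to \eqref{EP}. Hou and Yin \cite{HY} treat non-localized data of higher regularity, using paradifferential calculus and quartic energy estimates. Xu and Zhou \cite{XZ} treat compactly supported data of low regularity, using vector fields and dyadic decompositions on $\R^3$ and on the sphere.

The proof below does not split the solution, and its nonlinear part involves no frequency decomposition. It rests on two observations about the complex unknown $U$ defined in \eqref{DefU}.
\begin{enumerate}
\item After division by suitable powers of $\jp\xi$ and $\jp\eta$, the whole normal form symbol belongs to $H^4(\R^6)$. Its kernel is then integrable, so the normal form is an average of ordinary products. The resulting loss of derivatives fits within $H^{10}$.
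\item By interpolation, every nonlinear term is bounded by the \emph{first} power of $\|\nabla U\|_{L^8}$ times powers of $\|U\|_{H^{10}}$. The decay estimate is thus a linear inequality for $\|\nabla U\|_{L^8}$, a quantity whose initial decay is not affected by the Coulomb tail.
\end{enumerate}

The general scheme, a normal form combined with $L^p$ decay and energy estimates, is that of Shatah \cite{Sha} and Guo \cite{Guo}. The idea that one derivative compensates for the charge comes from \cite{GMP}, although we use no result of that paper. The energy is the one used in \cite{IP,GMP}. The phase bounds of Lemma~\ref{LemPhase} are known \cite{IP,HY}, and we include a short proof. Kernel representations of the normal form appear in \cite{Sha,OTT}, and Sobolev norms of symbols were used to bound pseudo-products in \cite{GNT,GP}. Besides standard facts on Sobolev spaces, we quote only local existence for symmetric hyperbolic systems and the linear dispersive estimate.

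\section{Notations}

\begin{itemize}
\item We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. Constants may depend on the exponents involved, but never on time or on the solution.
\item We set $\jp{\xi}=(1+|\xi|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. For $1<p<\infty$, the norm of $W^{s,p}$ is $\|\Lambda^sf\|_{L^p}$. For integer $s\ge0$ it is equivalent to $\|f\|_{L^p}+\|\nabla^sf\|_{L^p}$. We let $H^\infty=\bigcap_kH^k$.
\item $\Q=\nabla\Delta^{-1}\dv$ is the orthogonal projection onto gradient fields. The operators $\Q$, $\nabla^2\Delta^{-1}$, $\Lambda^{-1}$ and $\nabla\Lambda^{-1}$ are bounded on $W^{s,p}$ for $1<p<\infty$.
\item With $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, the pseudo-product with symbol $m$ is
\[
T_m[f,g](x)=(2\pi)^{-6}\iint e^{ix\cdot(\xi+\eta)}m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)\,d\xi\, d\eta.
\]
For vector fields $f$ and $g$, the symbol takes its values in bilinear maps, and all estimates are applied entry by entry.
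\item We put $f_+=f$ and $f_-=\overline f$. For signs $\mu,\nu\in\{+,-\}$, the phase is
\[
\phi_{\mu\nu}(\xi,\eta)=\mu\jp\xi+\nu\jp\eta-\jp{\xi+\eta}.
\]
\end{itemize}

\section{Preliminary steps}

Let $n=\rho-1$ and $E=\nabla\Phi=\nabla\Delta^{-1}n$. Then \eqref{EP} reads
\begin{equation}\label{EP2}
\partial_tn+\dv(\rho u)=0,\qquad
\partial_tu+u\cdot\nabla u+\nabla n=E,\qquad
\partial_tE=-\Q(\rho u).
\end{equation}
The Sobolev inequality gives $\|E(0)\|_{L^2}\lesssim\|n(0)\|_{L^{6/5}}\lesssim\delta$, so the data for \eqref{EP2} are in $H^\infty$.

Once its second equation is multiplied by $\rho$, the system \eqref{EP2} is symmetric hyperbolic, with terms of order zero that are Lipschitz on bounded subsets of $H^k$, $k\ge3$. The classical local theory \cite{Kato,Maj} therefore applies. For $H^\infty$ data with $\|n(0)\|_{L^\infty}\le\frac12$, it gives a local solution which is $C^1$ in time with values in every $H^k$, and which is unique in $C_tH^3$. This solution can be continued as long as its $H^3$ norm stays bounded and $\|n\|_{L^\infty}\le\frac12$. The constraints $\dv E=n$ and $\curl E=\curl u=0$ are propagated.

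We work with the complex vector field
\begin{equation}\label{DefU}
U=\Lambda E+iu,\qquad\text{so that}\qquad n=\Lambda^{-1}\dv\operatorname{Re}U,\quad u=\operatorname{Im}U.
\end{equation}
Since $\nabla n=\Delta E$, $\Q u=u$ and $u\cdot\nabla u=\frac12\nabla|u|^2$, it solves
\begin{equation}\label{EP3}
(\partial_t-i\Lambda)U=N:=-\Q\Big(\Lambda(nu)+\frac i2\nabla|u|^2\Big).
\end{equation}
Substituting \eqref{DefU} in the right-hand side gives
\begin{equation}\label{Symb}
N=\Q\sum_{\mu,\nu}T_{m_{\mu\nu}}[U_\mu,U_\nu],\qquad
|\partial^\gamma m_{\mu\nu}(\xi,\eta)|\lesssim\jp\xi+\jp\eta\quad\text{for all }\gamma,
\end{equation}
because the entries of $m_{\mu\nu}$ are linear combinations of $\jp{\xi+\eta}\xi_j/\jp\xi$ and $\xi_j+\eta_j$.

From $\nabla E=\nabla^2\Delta^{-1}n$ we obtain $\|U\|_{H^k}\simeq\|(n,u,E)\|_{H^k}$ and
\begin{equation}\label{Init}
\|U(0)\|_{H^{10}}+\|\nabla U(0)\|_{W^{3,8/7}}\lesssim\delta.
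\end{equation}
This is all that we shall use from \eqref{Data}. The theorem reduces to the following a priori estimate.

\begin{prop}\label{MainProp}
There is $\varepsilon\in(0,1]$ such that, if $\delta\le1$ and the solution satisfies $\|U(t)\|_{H^{10}}\le\varepsilon$ on $[0,T]$, then on the same interval
\begin{align}
\|\nabla U(t)\|_{L^8}&\lesssim\delta\jp t^{-9/8},\label{Disp}\\
\|U(t)\|_{H^k}&\lesssim\|U(0)\|_{H^k}\qquad\text{for every integer }k\ge1.\label{Ener}
\end{align}
The constants do not depend on $T$.
\end{prop}

We take $\varepsilon$ so small that the hypothesis forces $\|n\|_{L^\infty}\le\frac12$. If $\delta_0$ is small enough, \eqref{Init} and \eqref{Ener} improve this hypothesis to $\|U(t)\|_{H^{10}}\le C\delta\le\varepsilon/2$. By continuity the solution is global, and \eqref{Disp} and \eqref{Ener} hold for all $t\ge0$. The remaining assertions of Theorem~\ref{MainThm} are deduced in Corollary~\ref{Scat}.

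\section{Proof of Proposition \ref{MainProp}}

Throughout this section,
\[
Z(t)=\|\nabla U(t)\|_{L^8},\qquad M(t)=\|U(t)\|_{H^{10}},\qquad w=(n,\nabla n,\nabla u).
\]
The first lemma collects all the interpolation that is needed.

\begin{lem}\label{LemInt}
At each time,
\begin{gather}
\|w\|_{L^\infty}\lesssim Z^{20/21}M^{1/21},\qquad\|(n,u)\|_{L^\infty}\lesssim Z^{12/17}M^{5/17},\label{Sup}\\
\|U\|_{W^{4,16}}^2\lesssim ZM,\qquad\|N\|_{W^{6,8/3}}\lesssim ZM.\label{Lin}
\end{gather}
\end{lem}

\begin{proof}
Sobolev embedding gives $Z\lesssim M$, so in a bound of the form $Z^\theta M^{1-\theta}$ we may always decrease $\theta$. By \eqref{DefU}, both $f=\nabla U$ and $f=w$ satisfy $\|f\|_{L^8}\lesssim Z$ and $\|f\|_{H^9}\lesssim M$. The Gagliardo--Nirenberg inequality \eqref{GN} yields
\begin{align*}
\|U\|_{L^p}&\lesssim Z^aM^{1-a}&&\text{for }(p,a)=(\infty,\tfrac{12}{17}),\ (16,\tfrac{21}{34}),\\
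\|\nabla^jf\|_{L^p}&\lesssim Z^{1-a}M^a&&\text{for }(j,p,a)=(0,\infty,\tfrac1{21}),\ (3,16,\tfrac{17}{42}),\ (6,\tfrac83,\tfrac23).
\end{align*}
Indeed, the first line interpolates between $\|\nabla U\|_{L^8}$ and $\|U\|_{L^2}$, and requires $\frac1p=\frac12-\frac{17a}{24}$. The second interpolates between $\|f\|_{L^8}$ and $\|\nabla^9f\|_{L^2}$, and requires $\frac1p=\frac j3+\frac18-\frac{21a}8$ and $a\ge\frac j9$.

The cases $p=\infty$ give \eqref{Sup}; for $n$, recall that it is a component of $w$. The cases $p=16$ bound both $\|U\|_{L^{16}}$ and $\|\nabla^4U\|_{L^{16}}$ by $Z^{1/2}M^{1/2}$, which is the first half of \eqref{Lin}.

The last case, together with H\"older's inequality $\|w\|_{L^{8/3}}\le\|w\|_{L^8}^{1/3}\|w\|_{L^2}^{2/3}$, gives $\|w\|_{W^{6,8/3}}\lesssim Z^{1/3}M^{2/3}$. Now apply the product estimate \eqref{Prod} to the derivatives of orders $1$ to $7$ of $nu$ and $|u|^2$, and bound $nu$ itself by $\|u\|_{L^\infty}|n|$. Since $\frac{12}{17}\ge\frac23$, we find
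\[
\|N\|_{W^{6,8/3}}\lesssim\|(n,u)\|_{L^\infty}\|w\|_{W^{6,8/3}}\lesssim Z^{2/3}M^{1/3}\cdot Z^{1/3}M^{2/3}=ZM.\qedhere
\]
\end{proof}

Before proving the proposition, we use it to finish the proof of the theorem.

\begin{cor}\label{Scat}
In the setting of Theorem~\ref{MainThm}, the bound \eqref{Decay} holds, and there is $U_\infty\in H^\infty$ such that
\[
\lim_{t\to\infty}\|U(t)-e^{it\Lambda}U_\infty\|_{H^k}=0\qquad\text{for every }k.
\]
The same is true of $\alpha=\Lambda|\nabla|^{-1}(\rho-1)+i|\nabla|^{-1}\dv u$, the unknown used in \cite{GMP}.
\end{cor}

\begin{proof}
We know that $Z\lesssim\delta\jp t^{-9/8}$ and $M\lesssim\delta$. Hence \eqref{Sup} gives \eqref{Decay}, as well as
\[
\|\partial_t(e^{-it\Lambda}U)\|_{L^2}=\|N\|_{L^2}\lesssim\|w\|_{L^\infty}\|(n,u)\|_{L^2}\lesssim\delta^2\jp t^{-15/14}.
\]
Thus $e^{-it\Lambda}U(t)$ converges in $L^2$. It is bounded in every $H^k$ by \eqref{Ener}, so it converges in every $H^k$. Finally, $\alpha=|\nabla|^{-1}\dv U$.
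\end{proof}

\begin{proof}[Proof of Proposition \ref{MainProp}]
\emph{Decay.} The phases do not vanish (Lemma~\ref{LemPhase}), so we may define
\[
B[f,g]=i\,\Q\sum_{\mu,\nu}T_{m_{\mu\nu}/\phi_{\mu\nu}}[f_\mu,g_\nu].
\]
By \eqref{Symb}, Lemma~\ref{LemBil} applies to the symbols $\jp{\xi+\eta}^\sigma m_{\mu\nu}$ with $s=\sigma+1$, for any $\sigma\ge0$. For $1<p,q,r<\infty$ it gives
\begin{equation}\label{BoundB}
\|B[f,g]\|_{W^{\sigma,r}}\lesssim\|f\|_{W^{k,p}}\|g\|_{W^{k,q}}\qquad\text{if }k>\sigma+\tfrac52\text{ and }\tfrac1r=\tfrac1p+\tfrac1q.
\end{equation}

Since $\partial_tU_\mu=i\mu\Lambda U_\mu+N_\mu$, we have
\[
(\partial_t-i\Lambda)B[U,U]=-N+B[N,U]+B[U,N].
\]
Adding this to \eqref{EP3} removes the quadratic term, and Duhamel's formula becomes
\begin{equation}\label{NF}
\begin{split}
U(t)={}&e^{it\Lambda}\big(U+B[U,U]\big)(0)-B[U,U](t)\\
&+\int_0^te^{i(t-\tau)\Lambda}\big(B[N,U]+B[U,N]\big)(\tau)\,d\tau.
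\end{split}
\end{equation}
We estimate the nonlinear terms by \eqref{BoundB}, with $(\sigma,k)=(1,4)$ or $(\frac{13}4,6)$, and then by \eqref{Init} or \eqref{Lin}:
\begin{align*}
\|B[U,U](0)\|_{W^{13/4,8/7}}&\lesssim\|U(0)\|_{H^6}\|U(0)\|_{W^{6,8/3}}\lesssim\delta^2,\\
\|B[U,U]\|_{W^{1,8}}&\lesssim\|U\|_{W^{4,16}}^2\lesssim\varepsilon Z,\\
\|B[N,U]+B[U,N]\|_{W^{13/4,8/7}}&\lesssim\|U\|_{H^6}\|N\|_{W^{6,8/3}}\lesssim\varepsilon^2Z.
\end{align*}
Take the gradient of \eqref{NF}, and use the linear estimate \eqref{KG} together with \eqref{Init}. The result is
\[
Z(t)\lesssim\delta\jp t^{-9/8}+\varepsilon Z(t)+\varepsilon^2\int_0^t\jp{t-\tau}^{-9/8}Z(\tau)\,d\tau.
\]
As $\int_0^t\jp{t-\tau}^{-9/8}\jp\tau^{-9/8}\,d\tau\lesssim\jp t^{-9/8}$, the finite number $Z_*=\sup_{[0,T]}\jp t^{9/8}Z(t)$ satisfies $Z_*\lesssim\delta+\varepsilon Z_*$. This proves \eqref{Disp} if $\varepsilon$ is small.

\medskip

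\emph{Energy.} Write $n_\gamma=\partial^\gamma n$, and similarly for $u$ and $E$. Since $|n|\le\frac12$,
\[
\mathcal E_k:=\sum_{|\gamma|\le k}\int\big(n_\gamma^2+\rho|u_\gamma|^2+|E_\gamma|^2\big)\,dx\simeq\|U\|_{H^k}^2.
\]
Differentiating \eqref{EP2}, we get
\begin{align*}
(\partial_t+u\cdot\nabla)n_\gamma+\rho\dv u_\gamma&=R_1,&R_1&=-[\partial^\gamma,u]\cdot\nabla n-[\partial^\gamma,n]\dv u,\\
(\partial_t+u\cdot\nabla)u_\gamma+\nabla n_\gamma-E_\gamma&=R_2,&R_2&=-[\partial^\gamma,u]\cdot\nabla u,\\
\partial_tE_\gamma+\Q(\rho u_\gamma+n_\gamma u)&=\Q R_3,&R_3&=nu_\gamma-[\partial^\gamma,u]n.
\end{align*}
By the commutator estimate \eqref{Comm}, $\|R_j\|_{L^2}\lesssim\|w\|_{L^\infty}\mathcal E_k^{1/2}$. Pair the three equations with $n_\gamma$, $\rho u_\gamma$ and $E_\gamma=\Q E_\gamma$, and use $\partial_t\rho=-\dv(\rho u)$. The two terms $\rho u_\gamma\cdot E_\gamma$ cancel, and integration by parts leaves
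\begin{align*}
\frac12\frac{d\mathcal E_k}{dt}=\sum_{|\gamma|\le k}\int\Big(&\tfrac12n_\gamma^2\dv u+n_\gamma u_\gamma\cdot\nabla n-u\cdot n_\gamma E_\gamma\\
&+n_\gamma R_1+\rho u_\gamma\cdot R_2+E_\gamma\cdot R_3\Big)\,dx.
\end{align*}
Only the third term is not visibly bounded by $\|w\|_{L^\infty}\mathcal E_k$. But $E_\gamma$ is a gradient with divergence $n_\gamma$, so
\[
n_\gamma E_\gamma=\dv(E_\gamma\otimes E_\gamma)-\tfrac12\nabla|E_\gamma|^2,
\]
and one more integration by parts moves a derivative onto $u$. Therefore
\[
\frac{d\mathcal E_k}{dt}\lesssim\|w\|_{L^\infty}\mathcal E_k\lesssim\jp t^{-15/14}\mathcal E_k,
\]
where the last step uses \eqref{Sup}, \eqref{Disp} and $\delta,\varepsilon\le1$. Gronwall's lemma gives \eqref{Ener}.
\end{proof}

\section{Appendix: analytical tools}

\subsection{Linear decay and calculus inequalities}

The classical dispersive estimate for the Klein--Gordon equation on $\R^3$ (see \cite{Bre} or \cite[Chapter 2]{NS}) states that, for $2\le p<\infty$, $s>5(\frac12-\frac1p)$ and $|t|\ge1$,
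\[
\|e^{it\Lambda}f\|_{L^p}\lesssim|t|^{-3(\frac12-\frac1p)}\|f\|_{W^{s,p'}}.
\]
We take $p=8$ and $s=\frac94>\frac{15}8$. For $|t|\le1$ we use instead the embeddings $W^{9/4,8/7}\subset H^{9/8}\subset L^8$. Thus, for all $t$,
\begin{equation}\label{KG}
\|e^{it\Lambda}f\|_{L^8}\lesssim\jp t^{-9/8}\|f\|_{W^{9/4,8/7}}.
\end{equation}

The Gagliardo--Nirenberg inequality \cite{Nir} reads, for integers $0\le j<l$, for $\frac jl\le a<1$, and for $f\in H^\infty(\R^3)$,
\begin{equation}\label{GN}
\|\nabla^jf\|_{L^p}\lesssim\|\nabla^lf\|_{L^r}^a\|f\|_{L^q}^{1-a},\qquad\frac1p=\frac j3+a\Big(\frac1r-\frac l3\Big)+\frac{1-a}q.
\end{equation}
Combined with the Leibniz rule, its case $q=\infty$, $a=j/l$ gives Moser's inequalities (see \cite[Chapter 2]{Maj} for the $L^2$ versions): for $2\le p<\infty$ and $|\gamma|\le k$,
\begin{align}
\|\nabla^j(fg)\|_{L^p}&\lesssim\|f\|_{L^\infty}\|\nabla^jg\|_{L^p}+\|g\|_{L^\infty}\|\nabla^jf\|_{L^p},\label{Prod}\\
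\|[\partial^\gamma,f]g\|_{L^2}&\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^{k-1}}+\|g\|_{L^\infty}\|f\|_{H^k}.\label{Comm}
\end{align}

\subsection{Boundedness of pseudo-products}

Let $\phi$ be any of the four phases $\phi_{\mu\nu}$, and let $L=\min(\jp\xi,\jp\eta,\jp{\xi+\eta})$. The point of the next lemma is that differentiating $1/\phi$ costs nothing.

\begin{lem}\label{LemPhase}
We have $|\phi|\ge1/(2L)$, and $|\partial^\gamma(1/\phi)|\lesssim L$ for every $\gamma\in\mathbb N^6$.
\end{lem}

\begin{proof}
If $\mu=\nu=-$, then $|\phi|\ge3$. Otherwise, label the vectors $\xi$, $\eta$, $-\xi-\eta$ as $\zeta_1,\zeta_2,\zeta_3$ in such a way that
\[
\pm\phi=\jp{\zeta_1}+\jp{\zeta_2}-\jp{\zeta_3},\qquad|\zeta_1|\le|\zeta_2|.
\]
If $|\zeta_3|\le|\zeta_1|$, this is at least $1$. If not, then $L=\jp{\zeta_1}$, and $\jp{\zeta_3}\le\jp{\zeta_2}+|\zeta_1|$ shows that it is at least $\jp{\zeta_1}-|\zeta_1|\ge1/(2L)$.

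Next we show that $|\partial^\gamma\phi|\lesssim|\phi|$ for all $\gamma$. For $|\gamma|\ge2$, the bound $|\partial^\gamma\jp\zeta|\lesssim\jp\zeta^{-1}$ gives $|\partial^\gamma\phi|\lesssim1/L\lesssim|\phi|$. For the gradient we argue as in Glaeser's inequality \cite{Gla}. The function $\psi=|\phi|$ is smooth and positive, and $L$ varies by a bounded factor on unit balls. So for $X,h\in\R^6$ with $|h|=1$, Taylor's formula gives
\[
0<\psi(X+h)\le\psi(X)+h\cdot\nabla\psi(X)+C/L(X).
\]
Choosing $h$ opposite to $\nabla\psi(X)$, we obtain $|\nabla\phi|\le|\phi|+C/L\lesssim|\phi|$.

Finally, $\partial^\gamma(1/\phi)$ is a linear combination of terms $\phi^{-1}\prod_j(\partial^{\gamma_j}\phi/\phi)$, each of which is $O(1/|\phi|)=O(L)$.
\end{proof}

\begin{lem}\label{LemBil}
Let $s\ge1$, and let $m$ be a smooth symbol with $|\partial^\gamma m|\lesssim(\jp\xi+\jp\eta)^s$ for $|\gamma|\le4$. If $k>s+\frac32$, $1\le p,q,r\le\infty$ and $\frac1r=\frac1p+\frac1q$, then for $f,g\in H^\infty$,
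\[
\|T_{m/\phi}[f,g]\|_{L^r}\lesssim\|\Lambda^kf\|_{L^p}\|\Lambda^kg\|_{L^q}.
\]
\end{lem}

\begin{proof}
Let $b=\jp\xi^{-k}\jp\eta^{-k}m/\phi$. Because $s\ge1$, we have $L(\jp\xi+\jp\eta)^s\lesssim\jp\xi^s\jp\eta^s$. Lemma~\ref{LemPhase} and the Leibniz rule then give, for $|\gamma|\le4$,
\[
|\partial^\gamma b|\lesssim\jp\xi^{s-k}\jp\eta^{s-k}\in L^2(\R^6).
\]
Hence $b\in H^4(\R^6)$. By the Cauchy--Schwarz inequality and Plancherel's theorem, $b$ is the Fourier transform of a function $K\in L^1(\R^6)$. Consequently
\[
T_{m/\phi}[f,g](x)=\iint K(y,z)\,\Lambda^kf(x-y)\,\Lambda^kg(x-z)\,dy\,dz,
\]
and the estimate follows from the inequalities of Minkowski and H\"older.
\end{proof}

\end{document}
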